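\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak h}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\s}{\mathbf s}
\newcommand{\eu}{\mathbf e}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rk}{rank}
\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Part #1: #2.}\ }

\title{A short construction of the genus-zero open $r$-spin theories with point insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tessler and Zhao defined $\lfloor r/2\rfloor$ open $r$-spin theories in genus zero, and their Fermat FJRW analogues, by counting zeros of canonical multisections on moduli spaces glued by point insertion. We give a short proof of their theorem that these multisections exist and that the count is independent of all choices. Once a neighbourhood of the positive nodes is fixed, the boundary condition becomes an open convex condition on single fibres of the Witten bundle. A degree count and a partition of unity then replace the inductive construction over strata. The resulting compactly supported Witten class also yields a short proof of the topological recursion relations.
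\end{abstract}

\section{Introduction}

Witten's conjectures \cite{W1,W2}, proved in \cite{K,FSZ}, express intersection numbers on the moduli spaces of curves and of $r$-spin curves through integrable hierarchies. Pandharipande, Solomon and Tessler \cite{PST} began the parallel theory for disks. Here the moduli spaces have boundary, so an Euler number makes sense only after boundary conditions have been imposed.

For $r$-spin disks with boundary twists $r-2$, Buryak, Clader and Tessler \cite{BCT1,BCT2} found such conditions. Their main ingredient is a notion of positivity for sections of the Witten bundle $\W$. Tessler and Zhao \cite{TZ1,TZ2} allowed the boundary twists $r-2,r-4,\dots,r-2-2\h$, for any $0\le\h\le\lfloor r/2\rfloor-1$. They impose positivity near some boundary faces, and glue the others in pairs by an operation called \emph{point insertion}. A multisection which is positive and respects the gluing is called \emph{canonical}. See \cite{GKT} for a survey and \cite{TZ3} for genus one.

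\subsection{Main results}

Fix $r\ge2$ and $\h$, internal twists $a_1,\dots,a_l\in\{0,\dots,r-1\}$, and boundary twists $b_1,\dots,b_k$ as above. The moduli space has dimension $k+2l-3$, and $\W$ has real rank
\[
e=\frac{2\sum a_i+\sum b_j-(r-2)}{r}.
\]
We assume that $e$ is a non-negative integer and that $e\equiv k+1\pmod 2$. Let $\LL_i$ be the cotangent line at the $i$th internal marking $z_i$. Our purpose is to reprove the main theorem of \cite{TZ2}. Its precise form is Theorem~\ref{thm:main} below.

\begin{thm}[{\cite[Theorems 1.1 and 3.9]{TZ2}}]\label{thm:intro}
Let $m\ge1$ and $d_1,\dots,d_l\ge0$ satisfy $me+2\sum d_i=k+2l-3$. Then
\[
E=\W^{\oplus m}\oplus\bigoplus_{i=1}^l\LL_i^{\oplus d_i}
\]
admits nowhere-vanishing canonical boundary conditions. If $m$ is odd, all of them give the same Euler number
$\langle\tau^{a_1}_{d_1}\cdots\tau^{a_l}_{d_l}\sigma^{b_1}\cdots\sigma^{b_k}\rangle^{o}$.
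\end{thm}

The proof expresses this number as $\int c^m\prod\psi_i^{d_i}$ for a compactly supported class $c$. From this formula we also recover the topological recursion relations \cite[Theorems 1.2 and 4.1]{TZ2}, for all $r$, $\h$ and odd $m$. They are stated in Theorem~\ref{thm:trr}.

\subsection{The method and earlier work}

The hard part of Theorem~\ref{thm:intro} is to find a section of $\W$ which is both positive and compatible with the gluing. In \cite{TZ2} this takes four steps.
\begin{enumerate}
\item Positive sections are built in families near strata all of whose nodes are positive (Proposition 3.12 there).
\item They are transferred to other strata by exchanging illegal half-nodes for internal markings, and by assembling coherent multisections across internal nodes (Corollary 3.16).
\item An induction over skeleta extends them from the boundary of a stratum (Lemma 3.19).
\item A second induction, over dual graphs, makes them compatible with point insertion.
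\end{enumerate}

We fix the boundary intervals on which positivity is tested \emph{before} choosing any section, and we do so over the whole glued space at once. Over the locus where sections have to be defined, positivity is then an open condition, convex in each fibre. It therefore suffices to find one positive vector in each fibre, with no requirement of continuity or compatibility between fibres. Both inductions disappear, as do the constructions in families, the coherent multisections and the assembling operator. The section we obtain is single-valued.

Several ingredients come from earlier work. Finding a positive vector by prescribing its zeros, and bounding their number with the help of parity, is the idea of \cite[Proposition 3.20]{BCT2} and \cite[Proposition 3.12]{TZ2}. We prove the version we need from scratch, using weights which remove the division into cases. Partitions of unity, generic perturbations and linear homotopies are all used in \cite{TZ2}, and a cohomological reading of the correlators appears in \cite[Remark 3.11]{TZ2}. The section of $\LL_1$ in Section~\ref{sec:trr} is the one used in \cite{TZ2}, following \cite{PST,BCT2}.

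Like \cite{TZ2}, we take the moduli spaces, bundles and orientations from \cite{BCT1,TZ1}. No result proved in \cite{TZ2}, and no earlier existence result for positive sections, is used.

\subsection{Structure of the paper}

Section~\ref{sec:review} lists the facts we quote and describes charts on the glued space. Section~\ref{sec:main} proves Theorem~\ref{thm:intro}. Section~\ref{sec:trr} derives the recursion relations.

\section{Review of graded $r$-spin disks and point insertion}\label{sec:review}

\subsection{Graded disks and the Witten bundle}

A stable graded $r$-spin disk is a stable marked disk together with a real $r$-spin structure $S$ on its double $C$ and a grading. A node is internal, or lies on the boundary, or is a contracted boundary. We need the following properties; see \cite[\S\S2 and 4]{BCT1} and \cite[\S2]{TZ1}.

\begin{itemize}
\item[(D1)] Each special point $x$ of $C$ (a marking, a conjugate marking or a half-node) has a twist $\tw(x)\in\{0,\dots,r-1\}$. The two twists at a node either add up to $r-2$ (a \emph{Neveu--Schwarz}, or NS, node) or both equal $r-1$ (a \emph{Ramond} node). A contracted boundary is Ramond. On each irreducible component $C_v\cong\mathbb P^1$, the bundle $S^\vee\otimes\omega$ induces a line bundle $J_v$ with
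\begin{equation}\label{eq:deg}
r\deg J_v+2(r-1)=\sum_{x\in C_v}\tw(x).
\end{equation}

\item[(D2)] The fibre of $\W$ consists of the conjugation-invariant tuples of sections $w_v\in H^0(J_v)$ whose values agree at the Ramond nodes.

\item[(D3)] The grading specifies which real values are \emph{positive}, at each non-special boundary point and at a contracted boundary. It varies continuously in families. Along the boundary of a disk component it reverses at the \emph{legal} special points and extends across the \emph{illegal} ones. In particular, the number of legal points on the component has the parity of $\deg J_v$.

\item[(D4)] An NS boundary node has one legal and one illegal half. Both halves of a Ramond boundary node are illegal. Illegal half-nodes have even twist.
\end{itemize}
The references record the twist of one half of an internal Ramond node as $-1$. We use $r-1$ on both sides until Section~\ref{sec:trr}.

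\subsection{The point insertion technique}

An \emph{$(r,\h)$-disk} is a finite collection of stable graded disks, joined into a tree by dashed lines. All boundary markings are legal, with twists in $\{r-2,r-4,\dots,r-2-2\h\}$. A dashed line pairs an internal marking of twist $t\le\h$ with a boundary marking of twist $r-2-2t$. The unpaired markings are labelled, and have the twists $a_i$ and $b_j$. No disk may have a paired internal marking and one boundary marking as its only special points.

The moduli space $M$ of $(r,\h)$-disks is a compact orbifold with corners. It is a disjoint union of products of moduli spaces of disks, and $\W$ is the sum of the Witten bundles of the factors. Each of these has a canonical relative orientation \cite[\S3]{TZ1}. Their product, multiplied by $-1$ for each dashed line, is the relative orientation of $\W\to M$. For odd $m$ it induces one of $E$: use the same local orientation on all copies of $\W$, and the complex orientation on each $\LL_i$.

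A boundary node is \emph{spurious} if it is NS and its illegal half has twist at most $2\h$. Otherwise it is \emph{positive}. By (D1) and (D4),
\begin{equation}\label{eq:twists}
\begin{aligned}
\tw(x)&\ge 2\h+2&&\text{if $x$ is an illegal half of a positive node,}\\
\tw(x)&\ge r-2-2\h&&\text{if $x$ is a boundary marking or a legal half of a spurious node.}
\end{aligned}
\end{equation}

A spurious node has type AI if its legal side is a bubble carrying just one marking, which is internal and paired. Otherwise it has type BI. \emph{Point insertion} cuts a BI node with illegal twist $2t$, attaches to the illegal half a bubble with one internal marking of twist $t$, and pairs this marking with the former legal half. The bubble has no moduli, and by \eqref{eq:deg} its line bundle has degree $-1$. The other components are unchanged, and hence so are the fibres of $\W$ and $\LL_i$.

\begin{thm}[{\cite[\S4]{TZ1}}]\label{thm:glue}
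Point insertion is a bijection from the BI faces of $M$ to the AI faces. It identifies paired faces diffeomorphically, together with the restrictions of $\W$ and $\LL_i$. The relative orientations of $\W$ induced on paired faces are opposite.
\end{thm}

Let $X$ be the compact space obtained from $M$ by these identifications. A function, form or multisection is \emph{glued} if it is smooth on $M$, or on the relevant subset, and its restrictions to paired faces agree.

\begin{rmk}
As worded in \cite{TZ2}, the definition of an $(r,\h)$-disk excludes the two-pointed disks above only when the boundary marking is also paired. Point insertion neither creates nor destroys the remaining ones, so the configurations containing them form separate components of $X$. Section~\ref{sec:main} is valid with or without these components. In Section~\ref{sec:trr} they are omitted, as the value $\langle\tau_0^\h\sigma^{r-2-2\h}\rangle^o=1$ used in \cite[\S6]{TZ2} requires.
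\end{rmk}

\subsection{Charts on the glued space}

A point $p\in X$ with $q$ spurious nodes has $2^q$ preimages in $M$, since each of these nodes may be presented as AI or as BI. A neighbourhood of a preimage is obtained by deforming the components and plumbing the nodes. Each boundary node or contracted boundary contributes a parameter in $[0,\infty)$. Use the same plumbing coordinates for all the preimages. Point insertion at one node then preserves all the other parameters, so the $2^q$ orthants fit together into a chart
\[
\bigl(\R^q\times[0,\infty)^{q'}\times\R^{q''}\bigr)/G,
\]
where $G$ is the finite isotropy group. Smooth functions of these coordinates are glued. Hence every open subset of $X$ has glued partitions of unity.

A vector in the fibre of $\W$ or $\LL_i$ at $p$ extends to a glued local section, before taking the quotient by $G$. Indeed, extend it over the coordinate cones of $\R^q$ in order of dimension. A smooth function $g$ given on the facets of an orthant extends by the usual formula $\sum_{I\ne\emptyset}(-1)^{|I|+1}g\circ\pi_I$, where $\pi_I$ sets the parameters indexed by $I$ to zero. Thus these bundles have glued local frames, and therefore glued metrics and metric connections.

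The \emph{neck} of a positive node of $p$ is the real locus of its plumbing region $\{xy=\varepsilon:|x|,|y|<1\}$. For $\varepsilon\ne0$ it consists of two boundary intervals without special points. Point insertion takes place at other nodes, so it preserves the necks.

\section{Canonical boundary conditions and correlators}\label{sec:main}

Let $\B\to M$ be the real locus of the coarse universal curve. It is compact, and its fibre is the union of the boundaries of the disks. The positive nodes form a compact subset $Q\subset\B$. Write $\partial^+M$ for the image of $Q$, and put
\[
P=M\setminus\partial^+M.
\]
The boundary $\partial P$ consists of the spurious faces and the contracted-boundary faces. Let $\widetilde P\subset X$ be the image of $P$, and let $Y\subset\widetilde P$ be the open set where no boundary is contracted. For $N\subset\B$, we write $N_u$ for the part of $N$ over $u\in M$.

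\begin{dfn}\label{dfn:can}
A multisection $\s$ of $\W$ over $P$ is \emph{positive} if $Q$ has a neighbourhood $N\subset\B$ such that, for all $u\in P$, every branch of $\s(u)$ is positive on $N_u$ and at each contracted boundary. A multisection of $E$ is \emph{canonical} if it is a direct sum of glued multisections of the summands, those of $\W$ being positive. The same terms apply to multisections defined only on $(U\cap P)\cup\partial P$, where $U$ is a neighbourhood of $\partial^+M$.
\end{dfn}

This restates \cite[Definitions 3.3--3.7]{TZ2}. There, positivity is required on smoothly varying pairs of intervals which meet at a positive node as it forms. Such a family sweeps out a neighbourhood of the node in $\B$. Conversely, any neighbourhood contains sufficiently short necks, and these form such a family. As in the proofs in \cite{TZ2}, neighbourhoods are taken in $M$, that is, uniformly in the moduli of the other disks.

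A zero of a multisection is a zero of one of its branches. If $\s$ has no zeros on $(U\cap P)\cup\partial P$, its Euler number is the weighted signed count of zeros of any transverse extension to $P$ \cite[Appendix A]{BCT2}.

\begin{thm}\label{thm:main}
Suppose that $m\ge1$ and $\rk E=\dim M$.
\begin{enumerate}
\item There are a neighbourhood $U$ of $\partial^+M$, whose complement is a compact orbifold with corners, and a canonical multisection $\s$ of $E$ without zeros on $(U\cap P)\cup\partial P$.
\item For odd $m$, the Euler number is the same for all such $U$ and $\s$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with a statement about one fibre.

\begin{lem}\label{lem:fibre}
Let $u\in\widetilde P$ lie in the chart of $p\in X$. Some $w\in\W_u$ is positive on the necks of all positive nodes of $p$, and at every contracted boundary of $u$.
\end{lem}

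\begin{proof}
By \eqref{eq:deg}, a sphere component with a Ramond half-node has $\deg J_v>-1$. It therefore has a section with any prescribed value at that half-node. Working outwards through the trees of spheres and using (D2), we can thus extend any real sections on the disk components, and any positive values at the contracted boundaries, to an element of $\W_u$. The disk components impose no conditions on one another, since all boundary nodes of $u$ are NS. So it suffices to treat one disk component $D$ which contains a neck. Put $\delta=\deg J_D$.

Removing the necks cuts $\partial D$ into arcs. Call an arc \emph{odd} if it contains an odd number of legal points, and let $o$ be the number of odd arcs. By (D3), $o\equiv\delta\pmod2$. We claim that
\begin{equation}\label{eq:claim}
o\le\delta .
\end{equation}
Given this, take a real section of $J_D$ with a simple zero at a non-special point of each odd arc, and with $(\delta-o)/2$ conjugate pairs of non-real zeros. Its sign changes at its real zeros and at the legal points, hence an even number of times along each arc. So it has the same sign on all the neck intervals, and either it or its negative is the required section.

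To prove \eqref{eq:claim}, pinch the necks. Then $D$ becomes a tree of disks $D_v$, and each arc runs along some $D_v$ from one of the new half-nodes to the next. Let $o_v$ be the number of odd arcs on $D_v$, let $n_v$ be the number of new legal half-nodes on it, and put $\delta_v=\deg J_v+n_v$. By (D3), $\delta_v\equiv o_v\pmod 2$.

Define the \emph{weight} of a special point to be its twist, increased by $r$ if it is a new legal half-node. By \eqref{eq:deg}, the total weight on the double of $D_v$ is $r\delta_v+2(r-1)$. By (D1) and (D4), the two weights at each new node add up to $2(r-1)$. A tree has one more vertex than it has edges, so summing over $v$ and comparing with \eqref{eq:deg} for $D$ gives
\[
\sum_v\delta_v=\delta .
\]
By \eqref{eq:twists} and the inequality $r\ge2\h+2$, every new half-node has weight at least $2\h+2$. Every legal point inside an arc has weight at least $r-2-2\h$. Hence an odd arc, together with the half-node at which it starts, carries weight at least $r$. All weights are non-negative, so
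\[
r\delta_v+2(r-1)\ge r\,o_v .
\]
Thus $\delta_v>o_v-2$, and parity gives $\delta_v\ge o_v$. Summing over $v$ proves \eqref{eq:claim}.
\end{proof}

\begin{prop}\label{prop:section}
The bundle $\W\to P$ has a single-valued glued positive section.
\end{prop}

\begin{proof}
Cover $X$ by finitely many compact sets $K_i$, each contained in a chart. The points of $\B$ which lie over $K_i$ but outside the necks of the $i$th chart form a compact set disjoint from $Q$. Choose a compact neighbourhood $N$ of $Q$ which misses these finitely many sets. Then, over $K_i$, the set $N$ is contained in the necks of the $i$th chart.

For $u\in\widetilde P$, call $w\in\W_u$ \emph{good} if it is positive at each contracted boundary, and on $N_{u'}$ for each of the finitely many preimages $u'\in P$ of $u$. The good vectors in $\W_u$ form a convex set, invariant under the isotropy group. This set is non-empty by Lemma~\ref{lem:fibre}.

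Extend a good vector at $u$ to a glued local section, and average over the isotropy group. The result is good at all points near $u$. Indeed, $N$ and the set of contracted boundaries are compact, $N_{u'}$ contains no special point, and the grading is continuous by (D3). Now combine these local sections by a glued partition of unity on $\widetilde P$. By convexity the sum is good everywhere, so it is positive.
\end{proof}

The rest of the proof is standard Euler class theory on $Y$, which we recall in the form needed. Let $V$ be a glued real bundle. A glued metric and metric connection determine a closed Thom form $\Phi$ on $V$, with coefficients in the orientation system of $V$ and support in the unit disk bundle \cite{MQ}. The construction commutes with pullback, so $\Phi$ is glued.

Let $\s$ be a glued multisection of $V\to Y$ with compact zero set. Choose a glued function $f>0$ such that all branches of $f\s$ have norm greater than $1$ outside a compact set. The average of the pullbacks of $\Phi$ by these branches is a closed glued form with compact support. Denote its class, in the cohomology of compactly supported glued forms, by $\eu(V,\s)$. The same construction on $Y\times[0,1]$, followed by integration over $[0,1]$, shows that this class is independent of the auxiliary choices and invariant under homotopies of $\s$ with compact zero set.

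If $V=E$ and $m$ is odd, the integral $\int_Y\eu(E,\s)$ is well defined. This is because in Stokes' formula on $M$ only the spurious faces meet the support, and they cancel in pairs by Theorem~\ref{thm:glue}. If $\s$ is transverse and has no zeros on these faces, then for large $f$ the form is concentrated near the zeros, and its integral is their weighted signed count.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w$ be the section of Proposition~\ref{prop:section}, and put
\[
\s_0=(w,\dots,w,0,\dots,0).
\]
A neighbourhood of $Q$ meets every fibre of $\B$ near $\partial^+M$. Hence $w$ has no zeros near $\partial^+M$ or on the contracted-boundary faces, and the zero set of $\s_0$ is a compact subset of $Y$.

\proofpart{1}{Existence}
Choose finitely many invariant glued bump functions $\rho_i\ge0$, compactly supported in charts of $Y$, whose sum is positive on the zero set of $\s_0$. For each $i$ and each summand $F$ of $E$, take a glued real frame $(f_j)$ of $F$ on the $i$th chart. Add to the $F$-component of $\s_0$ the multisection whose branches are the $G$-translates of $\rho_i\sum_j\lambda_{i,F,j}f_j$, where the $\lambda_{i,F,j}$ are real parameters. The result $\s_\lambda$ equals $\s_0$ outside a compact subset of $Y$, so it is canonical.

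Each local branch of $\s_\lambda(u)$ is an affine function of $\lambda$. It maps onto $E_u$ if some $\rho_i(u)>0$, and otherwise it equals $\s_0(u)\ne0$. A face has dimension $\rk E-1$. The pairs $(u,\lambda)$ at which the branch vanishes, with $u$ in a face, therefore form a manifold with corners of dimension one less than the number of parameters. Its projection to the parameter space has measure zero. Thus $\s_\lambda$ has no zeros on $\partial P$ for almost every $\lambda$.

Finally, take a smooth function $\chi\ge0$ on $M$ with zero set $\partial^+M$. Put $U=\{\chi<\varepsilon\}$, where $\varepsilon>0$ is small and is a regular value of $\chi$ on every corner stratum. Then $\s_\lambda$ has no zeros on $U\cap P$, and $M\setminus U$ is a compact orbifold with corners.

\proofpart{2}{Independence of choices}
Let $\s$ be any canonical multisection without zeros on $(U\cap P)\cup\partial P$, extended transversally to $P$. Intersect the neighbourhoods of $Q$ on which $w$ and the first component of $\s$ are positive. On this intersection, and at the contracted boundaries, the first component of
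\[
(1-\theta)\s_0+\theta\s,\qquad 0\le\theta\le1,
\]
is positive. This glued homotopy therefore has compact zero set in $Y\times[0,1]$. So the Euler number of $\s$ equals
\[
\int_Y\eu(E,\s)=\int_Y\eu(E,\s_0),
\]
and the right-hand side involves neither $\s$ nor $U$.
\end{proof}

\subsection{The open Witten class}

Radial contraction of a chart preserves its orthants, so glued forms satisfy the Poincar\'e lemma. Since they also admit partitions of unity, they compute real cohomology. For a single-valued section, $\eu(V,\s)$ is thus the usual relative Euler class, which is natural and multiplicative.

Put $c=\eu(\W,w)$, a compactly supported class of degree $e$ on $Y$ with coefficients in the orientation system of $\W$. By linear homotopy, it does not depend on the glued positive section $w$. With $\psi_i=c_1(\LL_i)$, Part 2 above gives
\begin{equation}\label{eq:formula}
\langle\tau^{a_1}_{d_1}\cdots\tau^{a_l}_{d_l}\sigma^{b_1}\cdots\sigma^{b_k}\rangle^{o}=\int_Yc^m\prod_{i=1}^l\psi_i^{d_i}.
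\end{equation}
Both sides are zero by convention when $\rk E\ne\dim M$.

\begin{rmk}
If $k$ is even, then $e$ is odd and $c^2=0$. All correlators with $k$ even and $m\ge3$ therefore vanish. This recovers \cite[Proposition 7.2]{TZ2}, including the vanishing in even degree for the Fermat quintic.
\end{rmk}

\section{Open topological recursion relations}\label{sec:trr}

Fix an odd $m$. The closed extended correlators are
\[
\Bigl\langle\prod_i\tau^{a_i}_{d_i}\Bigr\rangle^{\mathrm{ext}}=r\int_{\overline{\mathcal M}^{1/r}_{0,\{a_i\}}}c_W^m\prod_i\psi_i^{d_i},
\]
where one twist may equal $-1$ and $c_W$ is the Euler class of the closed Witten bundle \cite{BCT0}. Correlators of empty or unstable moduli spaces are zero. For a set $A$ of labelled markings, let $\tau_A$ be the product of the corresponding symbols $\tau^{a_i}_{d_i}$ and $\sigma^{b_j}$.

\begin{thm}[{\cite[Theorem 4.1]{TZ2}}]\label{thm:trr}
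Let $A$ be the set of labelled markings other than $z_1$, and fix an internal or boundary marking $*\in A$. Then
\[
\bigl\langle\tau^{a_1}_{d_1+1}\tau_A\bigr\rangle^o
=\sum(-1)^s
\Bigl\langle\tau^a_0\tau^{a_1}_{d_1}\tau_{A_{-1}}\prod_{j=1}^s\tau^{t_j}_0\Bigr\rangle^{\mathrm{ext}}
\bigl\langle\tau^{r-2-a}_0\tau_{A_0}\bigr\rangle^o
\prod_{j=1}^s\bigl\langle\sigma^{r-2-2t_j}\tau_{A_j}\bigr\rangle^o .
\]
The sum is over $s\ge0$, $-1\le a\le r-2$, $0\le t_j\le\h$, and decompositions $A=A_{-1}\sqcup A_0\sqcup\dots\sqcup A_s$ in which $*\in A_0$ and $A_{-1}$ contains only internal markings. The pairs $(A_j,t_j)$, $1\le j\le s$, are unordered.
\end{thm}

We quote one more structural fact. It concerns a stratum on which an internal node separates a closed part of a disk from an open part. If the node is Ramond, its half on the closed side is now given twist $-1$.

\begin{itemize}
\item[(D5)] Detaching the node is a map of orbifold degree one to the product of the closed and open moduli spaces. Restriction to the open part gives an exact sequence
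\[
0\to\W^{\mathrm{closed}}\to\W\to\W^{\mathrm{open}}\to0,
\]
whose outer terms are pulled back from the factors \cite[\S4.2, Proposition 4.7]{BCT1}. The canonical relative orientation is the product of that of the open part and the complex orientations of $\W^{\mathrm{closed}}$, the closed moduli space and the normal bundle (\cite[\S5]{BCT1}, \cite[\S3]{TZ1}).
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:trr}}

\proofpart{1}{A divisor representing $\psi_1$}
Let $C$ be the double of the disk containing $z_1$. Let $y$ be the marking of this disk which either is $*$ or has a dashed line leading towards $*$. There is a unique section $\varphi$ of $\omega_C(y+\bar z_1)$ with residues $1$ at $y$ and $-1$ at $\bar z_1$. Put $\mathbf t=\varphi(z_1)\in\LL_1$.

On the irreducible component containing $z_1$, consider the two special points which lead towards $*$ and towards $\bar z_1$. If they differ, then $\varphi$ has simple poles at them and no zeros on this component. If they coincide, then $\varphi$ vanishes on it. Point insertion changes neither the component nor these points, so $\mathbf t$ is glued.

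Thus $\mathbf t$ vanishes exactly when an internal node separates $z_1$ from $y$ and $\bar z_1$. On $\overline{\mathcal M}_{0,n}$ it is the section which gives the standard boundary expression for $\psi_1$, and its zeros are simple. The smoothing parameter of the coarse node is the $r$th power of that of the orbifold node. The zero divisor of $\mathbf t$ in $Y$ is therefore $r\sum_\alpha Z_\alpha$, where the $Z_\alpha$ are the loci of such nodes. In a chart, each is cut out by one complex plumbing parameter, so it is transverse to the faces and is glued from orthants in the same way as $Y$. For a closed, compactly supported glued form $\eta$ with coefficients in the orientation system of $\W$, the Poincar\'e--Lelong formula gives
\begin{equation}\label{eq:PL}
\int_Y\psi_1\,\eta=r\sum_\alpha\int_{Z_\alpha}\eta ,
\end{equation}
since the terms on paired faces cancel by Theorem~\ref{thm:glue}.

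\proofpart{2}{The components of the divisor}
The closed side of the node carries $z_1$, a set $A_{-1}$ of other labelled markings, a half-node of twist $a$, and paired markings of twists $t_1,\dots,t_s$. Cut the node and these $s$ dashed lines. Besides the closed curve, this leaves $s+1$ separate $(r,\h)$-disks. One contains $*$ and a new internal marking of twist $r-2-a$. Each of the others contains a new boundary marking, of twist $r-2-2t_j$. Their sets $A_j$ of old labels are non-empty by stability, so no symmetry permutes them.

The operation is reversible and commutes with point insertion. We may therefore index the $Z_\alpha$ by the terms of the recursion, and by (D5) we have proper maps of degree one
\[
\kappa:Z_\alpha\longrightarrow M^{\mathrm{closed}}\times Y_0\times\dots\times Y_s .
\]
The target has $s$ fewer dashed lines, so by (D5) the relative orientations differ by $(-1)^s$. Each $\psi_i$ is pulled back from the factor containing $z_i$.

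\proofpart{3}{Restriction of the Witten class}
Let $w_j$ be a glued positive section for $Y_j$, with class $c_j$. Split the sequence in (D5) by a glued metric, and lift $\kappa^*(w_0\oplus\dots\oplus w_s)$ to a section $w'$ of $\W|_{Z_\alpha}$. Positivity involves only the open part, so $w'$ is positive. The linear homotopy from $w|_{Z_\alpha}$ to $w'$ thus has compact zero set, and
\[
c|_{Z_\alpha}=\kappa^*(c_W\,c_0\cdots c_s).
\]
Moreover, $(c_Wc_0\cdots c_s)^m=c_W^mc_0^m\cdots c_s^m$. This is clear if $m=1$ or if all the degrees are even, and otherwise both sides vanish.

Now take $\eta=c^m\prod\psi_i^{d_i}$ in \eqref{eq:PL}, and apply Fubini's theorem and \eqref{eq:formula}. The factor $r$ is absorbed by the definition of the closed extended correlator. The term indexed by $\alpha$ becomes the corresponding term of the recursion. \qed

\end{document}
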